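# Fragmentation transition and exact inter-cluster degree distribution in triangle-enriched random regular graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the triangle-rich phase of random $d$-regular graphs on $N$ vertices with triangle fugacity $\lambda$, for $\sqrt N\lesssim d\le N^{1-\varepsilon}$ and $N$ divisible by $d+1$. We prove that clusters appear discontinuously at $\lambda_{cr}=(3/d)\log(eN/d)$, and we compute the entropy of the links between them. It equals the free energy of the mean-field XY model with coupling $\mu=\sqrt{Nd}\,e^{-\lambda d/2}$. For $d>e^{3/4}\sqrt N$ there is therefore a second, continuous transition at $\lambda_f=\log(Nd)/d$, from connected clusters to disconnected cliques. For fixed $\mu>1$ the inter-cluster degree distribution is $P(k)\propto z^k/(k!)^2$, and the inter-cluster subgraph has a giant component exactly when $\mu>2$. A spanning inter-cluster subgraph thus exists in equilibrium. It is stabilized by entropy rather than by isosceles triangles, and it is not scale-free.

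## I. Introduction

The simplest way to give a random graph many triangles is to attach a fugacity $\lambda$ to them [1]. When all degrees are fixed, simulations show a first-order transition from a triangle-poor phase (TPP) to a triangle-rich phase (TRP) made of dense clusters [2,3]. For bounded degrees, an approximate theory finds that clustering and shattering into cliques occur almost together [4]. For larger degrees, Kochergin et al. [5] observed numerically a regime in which the clusters stay coupled.

Akara-pipattana, Nechaev and Srinivasan [6] studied the subgraph that couples the clusters. They estimated $\lambda_{cr}$ by comparing a typical random regular graph (RRG) with disconnected cliques, and left the entropy of the inter-cluster links undetermined. In long-lived states reached by rewiring they measured a power-law inter-cluster degree distribution, with exponent close to $1.5$. They conjectured that the spanning inter-cluster subgraph is more than a kinetic artifact, and that it is protected by isosceles triangles, whose base lies in a cluster and whose apex lies outside it.

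Existing rigorous results do not resolve this subgraph. Van der Hoorn, Lippner and Mossel [7], extending [8], counted regular graphs with many triangles to leading order when $\log d=o(\log N)$. Basak and Karmakar [9] showed that a constant-factor excess of triangles is carried by finitely many almost complete clusters.

We answer three questions about the equilibrium ensemble: (i) what is the free energy of the inter-cluster links; (ii) when do the clusters remain connected; (iii) what is the inter-cluster degree distribution. We do not analyze the rewiring dynamics.

Section II defines the model and the clusters. Section III establishes the two transitions. Section IV describes the inter-cluster subgraph, and Section V compares the results with [6]. Three counting lemmas are proved in the Appendices.

## II. The model and basic definitions

### A. The ensemble

Fix $0<\varepsilon<1/2$. Throughout, $N\to\infty$ and
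$$\varepsilon\sqrt N\le d\le N^{1-\varepsilon},\qquad n=d+1,\qquad q=N/n\ \text{ is an integer}.\tag{1}$$
A labeled simple $d$-regular graph $G$ with $\triangle$ triangles has probability proportional to $e^{\lambda\triangle}$, where $\lambda\ge0$. We write "whp" for "with probability tending to one".

An *open triad* is an induced path with two edges. Their number is $\Lambda=3(\triangle_{\max}-\triangle)$, where $\triangle_{\max}=Nd(d-1)/6$. We may therefore use the weights
$$w(G)=x^{\Lambda/d},\qquad x=e^{-\lambda d/3},\qquad Z=\sum_G w(G).$$
Disconnected cliques contribute $Z_0=N!/(n!^{\,q}q!)$. We also put
$$\sigma=\frac{d^2}{N},\qquad \xi=\frac{Nx}{d},\qquad \mu=\sigma\xi^{3/2}=\sqrt{Nd}\;e^{-\lambda d/2}.\tag{2}$$
Limits are taken along sequences on which $\mu$ converges in $[0,\infty]$. Conditions such as $\mu<1$ refer to the limit.

### B. Clusters, holes and links

Let $\Gamma[v]$ consist of $v$ and its neighbors. Then $\beta(u,v)=|\Gamma[u]\setminus\Gamma[v]|/d$ is a pseudometric. For an edge $e=uv$ write $\beta_e=\beta(u,v)$. There are $\frac d2\sum_{e\ni v}\beta_e$ open triads centered at $v$, so $\Lambda/d=\sum_e\beta_e$.

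Put $\eta=\varepsilon/400$. Call $v$ a *core* vertex if at most $\eta d$ of its edges have $\beta_e>\eta$. If two core vertices are within distance $1/2$, their closed neighborhoods share more than $2\eta d$ vertices. One of these is within $\eta$ of both. Hence $\beta\le2\eta$ is an equivalence relation on core vertices.

Let $v_i$ be the smallest vertex of the $i$th class. The *clusters* are the disjoint sets $C_i=\{u:\beta(u,v_i)\le2\eta\}$. We write $|C_i|=n+s_i$ and denote the number of clusters by $q-j$. The remaining vertices form a set $B$ of size $b$, which contains no core vertex.

A *hole* is a missing edge inside a cluster. A *link* is an edge between two clusters. Holes form a graph $H$, and links form the *inter-cluster subgraph* $L$. Theorem 4 compares $L$ with the curvature-based definition of [6].

Let $v\in C_i$ have $h_v$ holes, $k_v$ links and $\ell_v$ neighbors in $B$. Set $k_v=0$ on $B$. The degree constraint reads
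$$h_v-k_v-\ell_v=s_i.\tag{3}$$
At most $\eta d$ vertices of $\Gamma[v_i]$ lie outside $C_i$. Counting the overlaps $\Gamma[u]\cap\Gamma[v_i]$ gives $|C_i|(n-2\eta d)\le n^2$. Therefore
$$|s_i|\le3\eta d,\qquad k_v+\ell_v\le3\eta d,\qquad \varphi_v:=h_v+k_v+\ell_v\le9\eta d.\tag{4}$$
In particular, every cluster is connected and $|j|\le q$. If $G$ is obtained from $q$ disjoint cliques by making $o(d)$ holes and links at each vertex, its clusters are those cliques.

### C. The limiting free energy

With $I_0,I_1$ the modified Bessel functions, define
$$F(z)=\sum_{k\ge0}\frac{z^k}{(k!)^2}=I_0(2\sqrt z),\qquad f(\mu)=\max_{z\ge0}\Big[\log F(z)-\frac z\mu\Big].\tag{5}$$
The product formula for $I_0$ writes $F$ as a product of linear factors with negative roots. Thus $\log F$ is strictly concave and the maximizer $z_\mu$ is unique.

Since $F'(0)=1$, both $z_\mu$ and $f(\mu)$ vanish for $\mu\le1$. For $\mu>1$ we have $z_\mu=\mu^2m^2$, where $m$ is the positive root of
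$$m=\frac{I_1(2\mu m)}{I_0(2\mu m)}.\tag{6}$$
This is the self-consistency equation of the mean-field XY model. We shall use $f'=m^2\le1$, $0\le f(\mu)\le\mu$, and $f(\mu)\sim\mu$ as $\mu\to\infty$.

## III. Phases and transitions of triangle-enriched RRGs

Put $\lambda_{cr}=(3/d)\log(eN/d)$, which corresponds to $e\xi=1$.

**Theorem 1 (clustering).** *If $\lambda\le\lambda_{cr}-\varepsilon/d$, then whp $\triangle/\triangle_{\max}\le N^{-\varepsilon/25}$. If $\lambda\ge\lambda_{cr}+\varepsilon/d$, then whp $\triangle/\triangle_{\max}\ge1-N^{-\varepsilon/25}$.*

From now on, "in the TRP" means $\lambda\ge\lambda_{cr}+\varepsilon/d$.

**Theorem 2 (free energy).** *In the TRP there are whp exactly $q$ clusters, and*
$$\log(Z/Z_0)=Nf(\mu)+o\big(N(1+\mu)\big).\tag{7}$$

**Theorem 3 (fragmentation).** *In the TRP the following hold.*

*(a) If $\mu<1$, then whp all $q$ clusters have $d+1$ vertices, and*
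$$Z/Z_0\to e^{-\mu^2/2}(1-\mu^2)^{-1/2}.$$
*The number of links converges in law to $\sum_{l\ge2}l\,\Pi_l$, where the $\Pi_l$ are independent Poisson variables with means $\mu^{2l}/(2l)$.*

*(b) If $1<\mu\le\infty$, then whp $G$ has a connected component with $N-o(N)$ vertices.*

### A. The first-order transition

The pairing model [10] shows that at most $(M-1)!!/\prod_vk_v!$ simple graphs have degrees $k_v$ with even sum $M$. We need two further estimates, proved in Appendix A.

**Lemma 1.** $\ \sum_G\big(d/(eN)\big)^{\Lambda/d}\le\exp O(dN^{1-\varepsilon/24})$.

**Lemma 2.** *Divide $p\le N$ vertices into blocks of size at most $s$. Let the degrees $k_v\le K$ have even sum $M$, with $Kp=O(M)$ and $\vartheta=(K+s)/p\to0$. Then at least $\frac12N^{-O(\vartheta M)}(M-1)!!/\prod_v k_v!$ simple graphs have these degrees and no edge inside a block.*

*Proof of Theorem 1.* Put $\rho=1-\triangle/\triangle_{\max}$, so that $\Lambda/d=\rho N(d-1)/2$. By Lemma 1, any family of graphs has total weight at most
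$$\exp O(dN^{1-\varepsilon/24})\cdot\max\,(e\xi)^{\rho N(d-1)/2},$$
where the maximum is over the family.

If $e\xi\le e^{-\varepsilon/3}$, compare this with $Z\ge1$. If $e\xi\ge e^{\varepsilon/3}$, compare it with
$$Z\ge(e\xi)^{Nd/2}\exp[-O(dN^{1-\varepsilon/24})].$$
This last bound follows from $w\ge x^{Nd/2}$ and Lemma 2 with $s=1$, $K=d$. ∎

Every vertex of $B$ has $\sum_{e\ni v}\beta_e\ge\eta^2d$, so $b\le\rho N/\eta^2$. In the TRP we may thus restrict all sums to
$$b\le N^{1-c},\qquad c=\varepsilon/26.\tag{8}$$
We also assume $x\ge1/N$. At $x=1/N$ we have $\mu\to0$, and Theorem 3(a) gives $Z/Z_0\to1$. Since $Z/Z_0$ increases with $x$, this settles all smaller $x$.

### B. Entropy of the links: lower bound

For $\mu\le1$ the bound $Z\ge Z_0$ suffices. Otherwise, start from $q$ cliques and choose $H$ and $L$ with the same degree sequence. Every open triad then has a hole as its missing pair or contains a link. Hence $\Lambda\le d|H|+2d|L|$, and
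$$w(G)\ge x^{3|L|}=\big(\mu^2/(Nd)\big)^{|L|}.\tag{9}$$

Let $\mu$ be finite, and let $\pi$ be a finitely supported law with mean $\bar k>0$. In each cluster, assign degrees in all possible ways with fixed frequencies $n\pi_k+O(1)$ and even sum. Apply Lemma 2 to the holes of each cluster ($p=n$, $s=1$) and to the links ($p=N$, $s=n$). Stirling's formula and (9) give
$$\frac1N\log\frac Z{Z_0}\ge-\sum_k\pi_k\log\big(\pi_k\,(k!)^2\big)+\bar k\log\frac{\mu\bar k}{e}-o(1).\tag{10}$$
Let $\pi$ run through truncations of
$$P_\mu(k)=\frac{z_\mu^k}{(k!)^2F(z_\mu)}.\tag{11}$$
This law has mean $z_\mu F'(z_\mu)/F(z_\mu)=z_\mu/\mu$, so the right side of (10) approaches $f(\mu)$.

For $\mu\to\infty$, give every vertex the same even degree $k=\mu+O(1)$. Lemma 2 applies with $\vartheta=O(N^{-\varepsilon})$, because $\mu\le\sigma$. It yields $k\log(e\mu/k)-o(\mu)=f(\mu)-o(\mu)$ per vertex. This proves the lower bound in (7).

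### C. Entropy of the links: upper bound

We first separate rare large defects from the rest. A cluster vertex is *heavy* if $\varphi_v>d/\log^2N$, and *light* otherwise. The *exceptional part* $X$ of $G$ consists of:

- the set $Y$ of heavy vertices;
- the holes and links that meet $Y$, whose number we call $r$;
- all edges that meet $B$.

Put $\|X\|=r+bd$. The edges and holes of $X$ touch at most $2\|X\|$ cluster vertices, including all heavy ones. The remaining holes and links form $H'$ and $L'$, with degrees $h'_v$ and $k'_v$.

By (3), the difference $|H|-|L|$ is fixed by $X$ and the partition into clusters. This lets us move a factor $t$ between the weights of holes and links. For $t\in\{1,\xi^{1/2},\xi^{-1}\}$ put
$$y_1=\sigma\xi t,\qquad y_2=\sigma\xi^2/t,\qquad y_i'=y_i\,e^{8/\log N}.$$
In all three cases $y_1,y_2\le\sigma$. Appendix B proves the following.

**Lemma 3.** *There is $\kappa=\kappa(\varepsilon)>0$ with the following property. Let $\mathcal A$ be a family of graphs satisfying (8), and also $b\le\kappa d$ if $t\ne1$. In the TRP, for large $N$,*
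$$\sum_{G\in\mathcal A}w(G)\le3Z_0\sum_{j,(s_i)}e^{|j|n}\,t^{-jn^2/2}\,\max\big[N^{-\kappa\|X\|}\,W\big],\qquad W=\sum_{H',L'}\Big(\frac{y_1'}d\Big)^{|H'|}\Big(\frac{y_2'}N\Big)^{|L'|}.\tag{12}$$
*The maximum is over $X$ and over partitions with the given cluster sizes. The sum in $W$ is over their completions to a graph of $\mathcal A$.*

The outer sum has only $N^{O(q)}=e^{o(N)}$ terms, so the task is to bound $W$.

For a light vertex, $\delta_v=h'_v-k'_v$ is determined by the partition and $X$. It equals $s_i$ if $v\in C_i$ is untouched by $X$. Let $g,g_1,g_2,\dots$ be independent standard Gaussians. Apply the pairing bound to $L'$ and to the holes of each cluster, and write $(M-1)!!=\mathbb E\,g^M$. The sum over degrees then factorizes:
$$W\le\mathbb E\prod_i\prod_{v\in C_i\text{ light}}\Phi_{\delta_v}(a,a_i),\qquad \Phi_\delta(a,a_i)=\sum_{h-k=\delta}\frac{a^k\,a_i^h}{k!\,h!},\tag{13}$$
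where $a=g\sqrt{y_2'/N}$ and $a_i=g_i\sqrt{y_1'/d}$.

The key step is the Cauchy–Schwarz inequality
$$\Phi_\delta(a,a_i)^2\le F(a^2)\,F(a_i^2),\tag{14}$$
which removes all dependence on $\delta$.

Put $y_i''=y_i'(1+2/\log N)$. By (5),
$$\log F(a_i^2)\le f(y_1'')+a_i^2/y_1'',\qquad \log F(a^2)\le f(y_2'')+a^2/y_2''.$$
By (3), a cluster containing a light vertex has at most $n+d/\log^2N$ vertices. Each remaining Gaussian integral is therefore at most $\mathbb E\exp[(1-1/\log N)g^2/2]=\sqrt{\log N}$. There are at most $2q+1$ of them, and $f'\le1$. Hence
$$\log W\le\tfrac N2\,[f(y_1)+f(y_2)]+o\big(N(1+y_1+y_2)\big).\tag{15}$$

*Proof of Theorem 2.* By (1), the errors in (15) and in the lower bound are $o(d^2)$. We apply (12) to four families. In the last three, $b\le\kappa d$.

1. **$b>\kappa d$.** Take $t=1$. The total weight is at most $Z_0\,e^{O(d^2)}N^{-\kappa^2d^2}=o(Z_0)$.
2. **$j\le-1$.** Take $t=\xi^{1/2}$, so that $y_1=y_2=\mu$. The weight for a given $j$ is at most $Z_0\,e^{Nf(\mu)+o(d^2)}e^{|j|n}\xi^{|j|n^2/4}$. These terms sum to $o(Z)$.
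3. **$j\ge1$.** Take $t=1/\xi$, so that $y_1=\sigma$ and $y_2=\sigma\xi^3\le\mu$. Since $Nf(\sigma)\le d^2\le jn^2$, the weight is at most $Z_0\,e^{Nf(\mu)+o(d^2)}e^{jn}(e\xi)^{jn^2/2}$. These terms sum to $o(Z)$, because $e\xi\le e^{-\varepsilon/3}$.
4. **$j=0$.** Take $t=\xi^{1/2}$. Then (15) gives the upper bound in (7). ∎

In what follows $j=0$, $b\le\kappa d$ and $t=\xi^{1/2}$. We write $\mu'=y_1'=y_2'$.

We also record a strict form of (14). If $\delta\ne0$, the term $h=0$ or the term $k=0$ is absent from $\Phi_\delta$, so one factor $F$ can be replaced by $F-1$. The maximum of $\log(F(z)-1)-z/y$ is attained and is smaller than $f(y)$. Thus there is $\theta<1$, locally uniform in $y>0$, such that
$$|\Phi_\delta(a,a_i)|\le\theta^{\mathbf 1\{\delta\ne0\}}\exp\Big[f(y)+\frac{a^2+a_i^2}{2y}\Big].\tag{16}$$

### D. The fragmentation transition

*Proof of Theorem 3(a).* Fix $\nu$ with $\mu<\nu<1$, and increase $\mu'$ to $\nu$ in $W$. Let $J$ be the number of clusters with $s_i\ne0$. Call a cluster *clean* if it has $n$ vertices and is untouched by $X$. At most $J+2\|X\|$ clusters are not clean.

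For a clean cluster, comparison of Taylor coefficients gives
$$\mathbb E_{g_i}F(aa_i)^n\le\mathbb E_{g_i}e^{naa_i}=e^{\nu^2n^2g^2/(2Nd)}\le e^{\nu ng^2/(2N)}.$$
For the other clusters use (16) with $y=1$. Their $g_i$-integrals are bounded because $\nu<1$. The remaining integral is at most $\mathbb E\,e^{\nu g^2/2}<\infty$. Hence, for a constant $A$,
$$W\le A^{1+J+2\|X\|}\,\theta^{Jd/2-2\|X\|}.$$
At most $N^J$ size vectors have a given $J$. By (12), graphs with $J+\|X\|\ge1$ have total weight $o(Z_0)$. Among the others, those with at least $R$ links have weight $O\big(Z_0(\mu'/\nu)^{2R}\big)$.

It remains to count graphs with a fixed number $R$ of holes and of links. They have $\Lambda=3Rd+O(R^2)$, so $w=(1+o(1))(\mu^2/(Nd))^R$. There are $(1+o(1))(Nd/2)^R/R!$ choices of $H$, each with $O(1)$ choices of $L$.

In all but a fraction $O(1/q)$ of the choices, the holes lie in distinct clusters. Then $H\cup L$ is a disjoint union of alternating cycles, each with $l\ge2$ holes. Any $l$ such holes can be joined into one cycle in $2^{l-1}(l-1)!$ ways. Cycles with $l$ links therefore have total activity $\mu^{2l}/(2l)$. The exponential formula gives the Poisson law and $Z/Z_0\to\exp\sum_{l\ge2}\mu^{2l}/(2l)$. ∎

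*Proof of Theorem 3(b).* Fix $0<\alpha<1/3$, and suppose that all components have at most $(1-\alpha)N$ vertices. The clusters then split into two groups, each with at most $(1-\alpha)N$ vertices and with no link between them. There are at most $2^q=e^{o(N)}$ splittings.

For a given splitting, use a separate Gaussian in (13) for the links of each group. This replaces $f(y_2)$ in (15) by $f((1-\alpha)\mu)$. For $1<\mu\le\infty$, the bound drops by a factor $e^{-\Omega(N\mu)}$. By (7), these graphs have probability $o(1)$. ∎

## IV. Degree distribution and structure of the inter-cluster subgraph

As in [6], the Ollivier–Ricci curvature of an edge is one minus the transport distance between the uniform measures on the neighborhoods of its ends.

**Theorem 4.** *In the TRP with $1<\mu<\infty$, the following hold whp, with $z=z_\mu$.*

*(a) All but $o(q)$ clusters have exactly $d+1$ vertices.*

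*(b) The degree distribution of $L$ converges to the law $P_\mu$ in (11), and its mean converges to $z/\mu=\mu m^2$.*

*(c) The largest component of $L$ contains a fraction $1-F(z\zeta)/F(z)+o(1)$ of the vertices, where $\zeta$ is the smallest root in $[0,1]$ of $F'(z\zeta)=\zeta F'(z)$. The limit is positive if and only if $\mu>2$.*

*(d) Only $o(N)$ links lie in a triangle of $G$.*

*(e) The set of negatively curved edges differs from $L$ by $o(N)$ edges.*

*In the TRP with $\mu\to\infty$, whp $\sum_v|k_v-\mu|=o(N\mu)$.*

By (7) and (12), an event has probability $o(1)$ whenever it lowers our bound on $N^{-\kappa\|X\|}W$ by a factor $e^{-\Omega(N\mu)}$. All proofs below use this rule. It gives at once $\|X\|=o(N\mu)$ whp, so we may work with $L'$ in place of $L$.

### A. Cluster sizes and degrees

For (a), use (16) with $y=y_1''$ in the derivation of (15). Each light vertex with $\delta_v\ne0$ costs a factor $\theta$, so there are $o(N)$ such vertices. Only $o(N)$ vertices are touched by $X$, and (a) follows.

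For (b), insert the factor $\exp[\tau\sum_v\psi(k'_v)]$ into $W$, with $k'_v=0$ at vertices that are not light. In (14), $F(a^2)$ is replaced by $F_\tau(a^2)$, where
$$F_\tau(z)=\sum_ke^{2\tau\psi(k)}\frac{z^k}{(k!)^2}.$$
A vertex that is not light contributes $e^{\tau\psi(0)}\le F_\tau(a^2)^{1/2}$. The main term of (15) becomes $\frac N2[f(\mu)+f_\tau(y_2'')]$, with $f_\tau$ defined from $F_\tau$ as in (5).

Take $\psi(k)=k$ or $\psi(k)=\mathbf 1\{k=k_0\}$. The maximizer in (5) is unique, so
$$f_\tau(\mu)=f(\mu)+2\tau\langle\psi\rangle+o(\tau),$$
where the average is over $P_\mu$. Choose $\tau$ small and of either sign. Markov's inequality shows that any fixed deviation of $N^{-1}\sum_v\psi(k'_v)$ from $\langle\psi\rangle$ costs $e^{-\Omega(N)}$. This proves (b).

For $\mu\to\infty$, take $\psi(k)=|k-\mu|$ and $\tau>0$. Then $F_\tau(z)\le\sum_\pm e^{\mp2\tau\mu}F(e^{\pm2\tau}z)$, so $f_\tau(y_2'')\le\mu(1+O(\tau^2)+o(1))$. Markov's inequality gives the last assertion of the theorem.

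### B. The spanning component

We use Theorem 2 of Bollobás and Riordan [11]. Suppose that the distribution and the mean of a degree sequence on $N$ vertices converge to those of a law with finite mean and positive mass on $k\ge3$. In a uniform simple graph with these degrees, consider the fraction of vertices in the largest component, or in components of any fixed size. Their theorem says that any fixed deviation of this fraction from its branching-process value has probability $e^{-\Omega(N)}$.

By (b), such a deviation in $L'$ lowers the pairing bound behind (13) by $e^{-\Omega(N)}$, so whp it does not occur. Adding the $o(N)$ exceptional links leaves all but $o(N)$ components of each fixed size unchanged. It therefore enlarges the largest component by only $o(N)$.

The generating function of $P_\mu$ is $F(z\,\cdot)/F(z)$, which gives the formula in (c). The branching process survives with positive probability exactly when $\langle k^2\rangle>2\langle k\rangle$. From (11),
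$$\langle k^2\rangle=z=\mu\langle k\rangle.\tag{17}$$
The condition is thus $\mu>2$.

### C. Isosceles triangles and curvature

If all degree constraints are dropped, $W$ is still at most $e^{O(N)}$. It therefore suffices to show that an event costs $N^{-\Omega(N)}$ in this unconstrained sum. Fix $\alpha>0$.

Call a *motif* either a triangle of $L'$, or two links of $L'$ from one vertex into the same cluster. With weight $\mu'/N$ per link, all possible motifs have total weight $O(d)$. Having $R=\lceil\alpha N\rceil$ edge-disjoint motifs costs $O(d)^R/R!=N^{-\Omega(N)}$.

So whp a maximal edge-disjoint family of motifs, together with $X$, touches $o(N)$ vertices. By maximality, every link lying in a triangle has an end among these vertices. By (b) the degrees $k_v$ are uniformly integrable, so these vertices carry $o(N)$ links. This proves (d).

Call a pair of clusters *crowded* if more than $d/4$ links of $L'$ join them. If the crowded pairs carry $R\ge\alpha N$ links of $L'$, there are at most $4R/d$ such pairs. The cost is at most
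$$N^{8R/d}\binom{16Rd}{R}\Big(\frac{\mu'}N\Big)^R=O(d/N)^R.$$
In an uncrowded pair with more than $d/2$ links, most links are exceptional. Hence whp all but $o(N)$ links $uv$ join clusters $C\ni u$ and $C'\ni v$ that have at most $d/2$ links between them.

For such a link, consider the 1-Lipschitz function $\min\{2,\operatorname{dist}(\cdot,C')\}$. By (4), its mean is at least $2(1-3\eta)-\frac12$ over the neighbors of $u$, and at most $6\eta$ over the neighbors of $v$. The transport distance exceeds one, so the curvature is negative.

For an edge inside a cluster we argue as in [12]. A mass of at most $4\eta+1/d$ has to move, by a distance of at most $3$, so the curvature is positive. Finally, $o(N)$ edges meet $B$. This proves (e). ∎

## V. Discussion

### A. Results

The conditions $\mu=2$ and $\mu=1$ correspond to
$$\lambda_p=\frac{\log(Nd/4)}{d},\qquad\lambda_f=\frac{\log(Nd)}{d}.$$
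Inside the TRP they separate three regimes.

| Fugacity (above $\lambda_{cr}$) | Graph $G$ | Inter-cluster subgraph $L$ |
|---|---|---|
| $\lambda<\lambda_p$ | connected clusters | mean degree $\mu m^2$; giant component for finite $\mu$ |
| $\lambda_p<\lambda<\lambda_f$ | connected clusters | order $N$ links, no giant component |
| $\lambda>\lambda_f$ | all but $O(1)$ clusters are isolated cliques | $O(1)$ links |

At $\lambda_{cr}$ one has $\mu=e^{-3/2}d^2/N$. The fragmentation line therefore meets the first-order line at
$$d=e^{3/4}\sqrt N\approx2.12\sqrt N.$$
Below this degree, within the range (1), the RRG passes directly to disconnected cliques. For $d=N^\alpha$ with $1/2<\alpha<1$ the connected phase is wide, since $\lambda_f/\lambda_{cr}\to(1+\alpha)/(3-3\alpha)$.

The transition at $\lambda_f$ is continuous. From $\log F(z)=z-z^2/4+\dots$ we get $f\sim(\mu-1)^2$ and $\langle k\rangle\sim2(\mu-1)$ as $\mu\downarrow1$.

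### B. Comparison with the scale-free picture

Theorem 1 proves the large-$d$ form of the estimates of $\lambda_{cr}$ in [5,6]. Theorem 2 supplies the equilibrium value of the inter-cluster entropy left open in [6].

In equilibrium, the conjecture of [6] is partly true. A spanning inter-cluster subgraph does exist in a phase of its own. However, its degrees have a factorial tail for finite $\mu$ and are concentrated for $\mu\to\infty$. Isosceles triangles are not what stabilizes it: the bound (9) gives them no credit, yet it yields the exact free energy.

This does not contradict the measurements of [6]. They concern long-lived states at $\lambda=2$, where the equilibrium state consists of disconnected cliques. By (3), a vertex with no holes and no neighbors in $B$ has inter-cluster degree $d+1-|C_i|$. This suggests that the measured power law reflects a frozen distribution of cluster sizes, but we have not proved it. The forward kinetic threshold, the critical window at $\mu=1$, and the case where $d+1$ does not divide $N$ are also not treated here.

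## Appendix A: Counting regular graphs

### 1. A coding inequality

The random orders below follow [7]. Describing a vertex through a neighboring pivot is an idea from correlation clustering [13].

Let $S$ be the binary entropy in natural units. Let $B$ be any set of $b\ge1$ vertices, and put
$$U_B=\sum_{e\subset B}\beta_e^2,\qquad\chi_v=\frac1d\sum_{e\subset B,\ e\ni v}\beta_e^2,$$
$$\mathcal L_B=U_B\log\frac{eb}d+2\sum_{v\in B}\sum_{e\ni v}S(\beta_e)+d\sum_{v\in B}S(\chi_v).$$
Fix all edges not contained in $B$. We claim that the $d$-regular completions satisfy
$$\sum_Ge^{-\mathcal L_B(G)}\le e^{O(b\log^2N)}.\tag{A1}$$

Give every vertex two independent uniform labels in $[0,1]$. For $v\in B$ and $i=1,2$, let the pivot $u_i(v)$ be the neighbor of $v$ with the smallest $i$th label. Call an edge $e=vv'\subset B$ with $v<v'$ *unpredicted* if $v'\notin\Gamma[u_1(v)]$ and $v\notin\Gamma[u_2(v')]$. This has probability $\beta_e^2$.

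The following data determine $G$.

1. The pivots. There are at most $N^{2b}$ choices.
2. The neighborhood of each pivot lying in $B$. There are at most $N^d$ choices for each.
3. Each set $\Gamma[u_i(v)]\setminus\Gamma[v]$. There are at most $n$ choices of its size, and then at most $\exp[dS(\beta(v,u_i(v)))]$ choices of the set.
4. The graph of unpredicted edges. There are at most $n^b$ choices of its degrees $m_v$. If it has $U$ edges, then $2U\le bd$, and the pairing bound leaves at most $\sqrt2\,(eb/d)^U\prod_v(d/m_v)^{m_v}$ graphs.

Define the length of a description as the sum of the logarithms of these bounds. Then $e^{-\text{length}}$ sums to at most one over all descriptions.

A pivot has label above $(\log N)/d$ with probability at most $1/N$. The expected number of pivots in $B$ is therefore $O(b\log N/d)$. Also $\mathbb EU=U_B$ and $\mathbb Em_v=d\chi_v$. By concavity of $y\log(1/y)$, the expected length is at most $\mathcal L_B+O(b\log^2N)$. Choosing for each $G$ a description no longer than its mean proves (A1).

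Since $S\le\log2$, it follows that
$$\sum_G(d/b)^{U_B}\le e^{O(bd)}.\tag{A2}$$

### 2. Proof of Lemma 1

Let $B$ be the whole vertex set, and put $D=\sum_e\beta_e(1-\beta_e)$. Then $U_B+D=\Lambda/d$.

Fix $v$, and let a bar denote the average over the edges at $v$. For independent uniform neighbors $u,u'$ of $v$, consider the indicator of $u'\notin\Gamma[u]$. It has mean $\bar\beta$, and its conditional means are $\beta_{vu}$ and $\beta_{vu'}$. These are independent, so orthogonal projection gives $\bar\beta(1-\bar\beta)\ge2\operatorname{Var}\beta$. Equivalently, $\bar\beta(1-\bar\beta)\le2\,\overline{\beta(1-\beta)}$.

Since $\bar\beta^2\le\chi_v\le\bar\beta$, we have $\chi_v(1-\chi_v)\le2\bar\beta(1-\bar\beta)$. Summing over $v$ gives
$$d\sum_v\chi_v(1-\chi_v)\le8D.$$

For $y\le1/2$ and $T\ge0$ one has $S(y)\le y\log(e/y)\le Ty+e^{-T}$. By symmetry, $S(y)\le2Ty(1-y)+e^{-T}$ on $[0,1]$. Therefore
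$$\mathcal L_B\le U_B\log(eN/d)+24TD+3Nd\,e^{-T}.$$
Take $T=\frac1{24}\log(eN/d)$ and apply (A1). ∎

### 3. Proof of Lemma 2

This is a standard switching argument. In a uniform pairing, call a pair *bad* if it lies inside a block or is parallel to another pair. Loops count as lying inside a block. The expected number of bad pairs is $O(\vartheta M)$, so at least half of all pairings have $O(\vartheta M)$ bad pairs.

Take a bad pair $uv$. Only $O(K(K+s))=o(M)$ pairs meet the blocks or the neighbors of $u$ and $v$. Choose a pair $u'v'$ that is not bad and avoids them, and switch to $uu'$ and $vv'$. This lowers the number of bad pairs.

After $O(\vartheta M)$ switches no bad pair remains. Each resulting pairing has at most $M^{O(\vartheta M)}$ preimages, and each simple graph corresponds to $\prod_vk_v!$ pairings. ∎

## Appendix B: Proof of Lemma 3

### 1. Open triads

We bound $\Lambda$ from below by four disjoint classes of open triads. For a hole or link $uv$ put $\phi_{uv}=(\varphi_u+\varphi_v)/d$.

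(i) A hole $uv$ in $C_i$ is the missing pair of at least $|C_i|-h_u-h_v\ge d(1-\phi_{uv})$ triads inside $C_i$.

(ii) A link $uv$ lies in at least $d-k_u-\ell_u-k_v\ge d(1-\phi_{uv})$ triads centered at $u$ whose third vertex is in the cluster of $u$. The same holds at $v$.

(iii) Call an edge from $v\in B$ to $u\in C_i$ *thin* if $v$ has at most $d/20$ neighbors in $C_i$. By (4), at least $0.9d$ neighbors of $u$ in $C_i$ are then not adjacent to $v$. This gives $0.9d$ triads centered at $u$, and shows that $\beta_{uv}\ge0.9$. Let $r_0$ be the number of thin edges.

(iv) The number of triads centered in $B$, divided by $d$, is $\frac12\sum_{v\in B}\sum_{e\ni v}\beta_e$. This is at least $U_B+0.45r_0$. It is also at least $\eta^2bd/2$.

Combine the two bounds in (iv) with weights $1-c$ and $c$, and add (iii). By (8), $x^{1-c}\le d/b$, and also $x\le N^{-\varepsilon}$. With $c_1=\varepsilon c\eta^2/2$ we obtain
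$$w(G)\le\omega_B\,N^{-c_1bd}\,x^{|H|+2|L|}\prod_{uv\in H\cup L}N^{2\phi_{uv}},\qquad\omega_B=x^{r_0}(d/b)^{U_B}.\tag{B1}$$
Here $\omega_B=1$ if $B$ is empty.

The weight $\omega_B$ depends only on the partition and on the edges meeting $B$. Its sum over these edges is at most $e^{A_0bd}$ for a constant $A_0$, for three reasons:

- Each $v\in B$ has non-thin edges to at most $20$ clusters, which gives $e^{O(d)}$ choices.
- Thin edges contribute at most $(1+x)^{bN}\le e^{bd}$.
- Edges inside $B$ contribute $e^{O(bd)}$ by (A2).

### 2. Moving weight between holes and links

Sum (3) over all cluster vertices. Let $e_B$ be the number of edges inside $B$. Using $\sum_is_i=jn-b$ and $\sum_v\ell_v=bd-2e_B$, we find
$$2|H|-2|L|=jn^2+\sum_is_i^2-b-2e_B.$$
Here $b+2e_B\le b^2$. Moreover, $s_i^2\le2(h_v+k_v)^2+2\ell_v^2$ for each $v\in C_i$. Averaging over $C_i$, and using $|C_i|\ge d/2$ and $\sum_v\ell_v^2\le b^2d$, gives
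$$\sum_is_i^2\le4\sum_{uv\in H\cup L}\phi_{uv}+4b^2.$$
Now $xt=y_1/d$, $x^2/t=y_2/N$ and $1/N\le t\le N$. So (B1) becomes
$$w(G)\le t^{-jn^2/2}\,\omega_B\,N^{-c_1bd+3b^2}\Big(\frac{y_1}d\Big)^{|H|}\Big(\frac{y_2}N\Big)^{|L|}\prod_{uv\in H\cup L}N^{4\phi_{uv}}.\tag{B2}$$
The term $3b^2$ is absent when $t=1$.

### 3. Heavy vertices

For a hole or link with two light ends, $N^{4\phi_{uv}}\le e^{8/\log N}$. This turns $y_i$ into $y_i'$.

For each of the other $r$ holes and links, $N^{4\phi_{uv}}\le N^{72\eta}\le N^{\varepsilon/4}$. Their joint factor in (B2) is at most $N^{-\varepsilon r/4}\omega_Y$, where $\omega_Y$ assigns $N^{\varepsilon/2}\sigma/d$ to each hole and $N^{\varepsilon/2}\sigma/N$ to each link. For fixed $Y$, the sum of $\omega_Y$ over all choices is at most $\exp(3|Y|dN^{-\varepsilon/2})$. Consequently, for a fixed partition, the weights
$$\omega(X)=e^{-A_0bd}\,\omega_B\,\omega_Y\,\exp(-3|Y|dN^{-\varepsilon/2})\,N^{-|Y|}$$
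sum to at most $(1+1/N)^N<3$.

By the definition of heavy vertices, $|Y|\le2\|X\|\log^2N/d$. Hence $|Y|(3dN^{-\varepsilon/2}+\log N)=o(\|X\|)$. Take $\kappa=c_1/5$. For large $N$, (B2) gives
$$w(G)\le t^{-jn^2/2}\,N^{-b-\kappa\|X\|}\,\omega(X)\Big(\frac{y_1'}d\Big)^{|H'|}\Big(\frac{y_2'}N\Big)^{|L'|}.\tag{B3}$$

### 4. Partitions

We have $(n+s)!\ge n!\,n^s$ for either sign of $s$. In a sum over ordered size vectors, partitions therefore appear with multiplicity
$$\frac{N!}{b!\,(q-j)!\prod_i(n+s_i)!}\le Z_0\,\frac{q!}{(q-j)!}\Big(\frac{n!}{n^n}\Big)^jn^b\le Z_0\,e^{|j|n}N^b.$$
Summing (B3) over $H'$ and $L'$, then over $X$, and then over partitions proves (12). ∎

## References

[1] D. Strauss, SIAM Rev. **28**, 513 (1986).

[2] D. Foster, J. Foster, M. Paczuski and P. Grassberger, Phys. Rev. E **81**, 046115 (2010).

[3] V. Avetisov, M. Hovhannisyan, A. Gorsky, S. Nechaev, M. Tamm and O. Valba, Phys. Rev. E **94**, 062313 (2016).

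[4] F. Aguirre López and A. C. C. Coolen, *Transitions in loopy random graphs with fixed degrees and arbitrary degree distributions*, arXiv:2008.11002.

[5] D. Kochergin, I. M. Khaymovich, O. Valba and A. Gorsky, Phys. Rev. B **108**, 094203 (2023).

[6] P. Akara-pipattana, S. Nechaev and B. Srinivasan, *Motif enrichment as a driver of scale-free behavior in rewired random regular graphs*, arXiv:2604.23152.

[7] P. van der Hoorn, G. Lippner and E. Mossel, *Regular graphs with many triangles are structured*, arXiv:1904.02212.

[8] P. Collet and J.-P. Eckmann, *The number of large graphs with a positive density of triangles*, arXiv:math-ph/0203009.

[9] A. Basak and S. Karmakar, *Upper tail large deviations of regular subgraph counts in sparse random regular graphs*, arXiv:2610.31590.

[10] B. Bollobás, Eur. J. Combin. **1**, 311 (1980).

[11] B. Bollobás and O. Riordan, *An old approach to the giant component problem*, arXiv:1209.3691.

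[12] J. Jost and S. Liu, Discrete Comput. Geom. **51**, 300 (2014).

[13] N. Ailon, M. Charikar and A. Newman, J. ACM **55**(5), 23 (2008).
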